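\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\matr}{\mathcal{R}}
\newcommand{\matk}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Defect tolerance: the second-order term of the fundamental limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang, Wang, Polyanskiy and Wornell modeled defect-tolerant systems by bipartite graphs and found the
optimal trade-off between redundancy and wiring in the limit where the number $t$ of correctable defects
tends to infinity. We determine how fast this limit is approached. For the binary alphabet and every
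redundancy strictly between $0$ and $1$, the least wiring complexity exceeds its limit by
$\Theta(t^{-1/2})$. The upper bound holds for every alphabet. For every alphabet we also determine the
largest excess over all redundancies up to a factor $\sqrt{\log t}$. The designs are sparse random
graphs. The converse applies to arbitrary graphs and rests on an inequality for the coefficients of
nonnegative multilinear polynomials.
\end{abstract}

\begin{IEEEkeywords}
Defect-tolerant circuits, bipartite graphs, coloring, second-order asymptotics, worst-case errors
\end{IEEEkeywords}

\section{Introduction}

A coding theorem describes what is possible when a parameter tends to infinity. To use it at a finite
value of that parameter, one must know how far away the limit is. This paper answers that question for the
theory of physical redundancy developed in~\cite{TWPW}, where the parameter is the number of defects to
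be corrected.

\subsection{Reconfigurable defect-tolerant circuits}

Consider a chip with $k$ primary components, each of one of $q$ types, and $m$ spares. The wires between
primary components and spares are laid out first. The primary types are chosen next, and then the types
of the spares. After fabrication, a failed component may be replaced by a working spare of the same type
to which it is wired. The chip survives any $t$ failures exactly when every primary component is wired to
at least $t$ spares of its own type. The layout must allow this for every choice of primary types, and it
should use few spares and few wires.

\subsection{Relation to prior work}

The model is due to Tang, Wang, Polyanskiy and Wornell~\cite{TWPW}, who relate its binary case to a
hypergraph coloring problem of Alon and Feige~\cite{AF}. They found the achievable region $\matr_t$ for
$q=2$, $t\le2$ and for $q=3$, $t=1$. Their main theorem characterizes the limit $\matr_\infty$ for all $q$.
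It is a first-order result. Its converse does not depend on $t$. Its constructions connect a spare to every
$s$-set of primary nodes, so that $t$ has order at least $k^{s-1}$, while the error estimate is at best of
order $1/k$. The regions for larger finite $t$ are left open there, and we know of no later progress on them.

Our converse belongs to the study of how far one can beat a random assignment. Barak et al.~\cite{Barak}
obtain an advantage of order $D^{-1/2}$ for odd-arity parity constraints and for triangle-free
instances of degree $D$. They also note that complete graphs rule this out in general. For hypergraph
cuts, Conlon, Fox, Kwan and Sudakov~\cite{CFKS} remove pairs of large codegree by a matching argument,
R\"aty and Tomon~\cite{RT} bound the advantage through the sum of the absolute eigenvalues, and Janzer and
Portier~\cite{JP} use Gaussian rounding with an error quadratic in the correlations. We use all three
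ideas. The results of~\cite{JP} are sharp for linear hypergraphs and lose a small power in general. We need
no loss for codegrees up to a small multiple of $\sqrt D$. Proposition~\ref{prop:poly} achieves this by a
spectral decomposition of the coefficient tensor.

\subsection{Problem formulation}

We fix the redundancy $\rho=m/(kt)$ and ask by how much the least wiring complexity at a given $t$ exceeds
its limit. We show that the excess is
\begin{enumerate}
\item $\Theta(t^{-1/2})$ for $q=2$ and every $0<\rho<1$;
\item $O(t^{-1/2})$ for every $q$ and every $0<\rho<1$;
\item between $\Omega(t^{-1/2})$ and $O(\sqrt{\log t/t})$ for every $q$, when maximized over $\rho$.
\end{enumerate}
Section~\ref{sec:setup} states the results. Section~\ref{sec:designs} constructs the designs,
Section~\ref{sec:converse} proves the binary converse, and Section~\ref{sec:disc} discusses what remains
open. Three technical proofs are in the Appendix.

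We write $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$ and $x_*=\min(x,1-x)$. The notation $A\lesssim B$ means
$A\le CB$ for a constant $C$. The norms $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

\section{Problem setup and main results}\label{sec:setup}

\subsection{Defect-tolerance model}

\begin{definition}[\cite{TWPW}]
A bipartite graph with $k$ primary nodes, $m$ redundant nodes and $E$ edges is a \emph{$t$-defect
correcting design} if every labeling of the primary nodes by $[q]$ extends to the redundant nodes so that
each primary node has at least $t$ neighbors with its own label. The region $\matr_t$ is the closure of
the set of pairs $(\eps,\rho)=(E/(kt),m/(kt))$ of such designs, and $\matr_\infty$ is the closure of
$\bigcup_t\matr_t$.
\end{definition}

We use the following facts from~\cite[Props.~2 and 7--9]{TWPW}. The regions are convex, are closed under
increasing either coordinate, and contain $(1,1)$ and $(q,0)$. Also $\matr_t\subseteq\matr_{nt}$, and a
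disjoint union of $t$-defect correcting designs is $t$-defect correcting. Put
\[
\eps_t(\rho)=\min\{\eps:(\eps,\rho)\in\matr_t\},\qquad \Delta_t(\rho)=\eps_t(\rho)-\eps_\infty(\rho)\ge0 .
\]

\subsection{Preview of main results}

The main theorem of~\cite{TWPW} identifies the function $\eps_\infty$. The next theorem gives the order of
the following term.

\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $0<\rho<1$. There is $C<\infty$ such that $\Delta_t(\rho)\le C/\sqrt t$ for all $t\ge1$.
If $q=2$, there is also $c>0$ such that
\[
\frac{c}{\sqrt t}\;\le\;\eps_t(\rho)-\eps_\infty(\rho)\;\le\;\frac{C}{\sqrt t}\qquad\text{for all }t\ge1 .
\]
\end{theorem}

The constants here depend on $\rho$. The second theorem is uniform in $\rho$.

\begin{theorem}\label{thm:unif}
For every $q\ge2$ there are $c_q,C_q>0$ such that for all $t\ge1$,
\[
\frac{c_q}{\sqrt t}\;\le\;\sup_{0<\rho\le1}\Delta_t(\rho)\;\le\;C_q\sqrt{\frac{\log 2t}{t}} .
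\]
\end{theorem}

\subsection{Weighted labelings and profiles}

A \emph{weighted labeling} gives primary node $i$ a label $x_i$ and a weight $w_i\ge0$. We record these as
$z_i=w_ie_{x_i}\in\RR^q$. Let $N(v)$ be the neighborhood of a redundant node $v$, let $s_v=|N(v)|$, and put
\[
H(z)=\sum_v\Big\|\sum_{i\in N(v)}z_i\Big\|_\infty .
\]

\begin{lemma}\label{lem:weights}
(a) A $t$-defect correcting design satisfies $H(z)\ge t\sum_iw_i$ for all $z$.

(b) If $k\ge2$ and $H(z)\ge\tau\sum_iw_i$ for all $z$, then the graph corrects at least
$\tau-\min\{2\max_vs_v,\sqrt{3\tau\log k}\}$ defects.
\end{lemma}

\begin{proof}
(a) Take a valid labeling of the redundant nodes. Count each edge whose ends have equal labels with the
weight of its primary end. The total is at least $t\sum w_i$ and at most $H(z)$.

(b) Fix the primary labels. By the minimax theorem there are probability vectors $(p_{vj})_{j\in[q]}$
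with $\sum_{v\sim i}p_{vx_i}\ge\tau$ for all $i$. Independent sampling and the Chernoff bound give the
second estimate. For the first we round as Beck and Fiala do~\cite{BF}. Let $s_0=\max s_v$, and suppose $n$
variables lie strictly between $0$ and $1$. Keep all equations $\sum_jp_{vj}=1$, and keep fixed each primary
sum that contains more than $2s_0$ of these variables. At most $n/2$ equations of the first kind and
fewer than $n/2$ of the second involve them. So we can move until one more variable becomes integral.
A primary sum changes by at most $2s_0$ after it is released.
\end{proof}

A \emph{test} $\mu$ is a finitely supported distribution of $z=we_x$ with $\EE w=1$. Put $u_\mu=\EE z$ and
$g_\mu(s)=\EE\|z_1+\dots+z_s\|_\infty$ for independent samples $z_i$. The function $g_\mu$ is subadditive,
$g_\mu(s)\ge s\|u_\mu\|_\infty$, and $g_\mu(s)/s\to\|u_\mu\|_\infty$. By Jensen's inequality, replacing $w$
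by its conditional mean, given information that includes the label, does not increase $g_\mu$. We call this
\emph{pooling}.

Lemma~\ref{lem:weights}(a) gives $kt\le\sum_vg_\mu(s_v)$ for every design. The test $\mu_0$ with uniform
labels and unit weights has $g_{\mu_0}(s)\le s/q+\sqrt s$. Hence
\begin{equation}\label{eq:crude}
kt\le E/q+\sqrt{mE},\qquad\text{and so}\qquad q-\eps_\infty(\rho)\le q\sqrt{q\rho}.
\end{equation}

\begin{definition}
A \emph{profile} consists of numbers $\nu_1,\nu_2,\ldots\ge0$ and $\beta\ge0$. Its wiring is
$\sum s\nu_s+\beta$, assumed finite, and its redundancy is $\sum\nu_s$. It is \emph{feasible} if
\[
\Psi(\mu):=\sum_s\nu_sg_\mu(s)+\beta\|u_\mu\|_\infty\ge1\qquad\text{for every test }\mu .
\]
\end{definition}

Take designs whose parameters converge to $(\eps,\rho)$. Along a subsequence, the number of redundant nodes
of degree $s$, divided by $kt$, converges to some $\nu_s$. Put $\beta=\eps-\sum s\nu_s\ge0$, which accounts
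for nodes of unbounded degree. Then $(kt)^{-1}\sum_vg_\mu(s_v)\to\Psi(\mu)$. Thus every
$(\eps,\rho)\in\matr_\infty$ has a feasible \emph{limit profile} of wiring $\eps$ and redundancy at most
$\rho$. Conversely, every feasible profile gives a point of $\matr_\infty$, by
Proposition~\ref{prop:random}(a) below. This description of $\matr_\infty$ is a dual form
of~\cite[Thm.~12]{TWPW}.

\section{Good designs for finite $t$}\label{sec:designs}

\subsection{Random designs}

A union bound over primary nodes costs a factor $\sqrt{\log t}$. The next lemma removes it, by showing that
tests with much of their mass on large weights are far from tight. The proof is in
Appendix~\ref{app:heavy}.

\begin{lemma}\label{lem:heavy}
Let $(\nu,\beta)$ be feasible, with $\nu_s>0$ for some $s\ge2$. There are $W,c>0$ such that
$\Psi(\mu)\ge1+c\,\EE[w\one\{w>W\}]$ for every test $\mu$.
\end{lemma}

\begin{proposition}\label{prop:random}
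Let $(\nu,\beta)$ be feasible, with wiring $\eps\le q$ and redundancy $\rho$.

(a) $\big(\eps+C_q\sqrt{\log(2t)/t},\ \rho+C_q/t\big)\in\matr_t$ for all $t$.

(b) If $\nu_s>0$ for some $s\ge2$, then $(\eps+C/\sqrt t,\ \rho+C/\sqrt t)\in\matr_t$ for all $t$, where $C$
depends on the profile.
\end{proposition}

\begin{proof}
We may assume that $t$ is large. Put $k=t^4$, and put $s_0=t$ in (a) and $s_0=\lceil\sqrt t\rceil$ in (b).
Split each degree $s>s_0$ into $\lceil s/s_0\rceil$ degrees of at most $s_0$, and replace $\beta$ by mass
$\beta/s_0$ at degree $s_0$. The resulting $\nu'$ has wiring $\eps$ and redundancy at most $\rho+q/s_0$, and
$\sum\nu'_sg_\mu(s)\ge\Psi(\mu)$ for all $\mu$.

For each $s\le s_0$ take $\lceil\nu'_skt\rceil$ redundant nodes, each choosing $s$ primary nodes
independently and uniformly. Let $a_{vi}$ be the number of times $v$ chooses $i$. For now, compute $H$ with
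these multiplicities. Normalize $\sum w_i=k$, and let $\mu_z$ be the empirical distribution of $z$. Then
$\EE H(z)\ge kt\,\Psi(\mu_z)$.

Below, $r_v$ and $r_{vj}$ are independent uniform signs. Maurer's contraction inequality~\cite{Maurer} says
that if $h$ is $1$-Lipschitz for the Euclidean norm, then
$\EE\sup_z\sum_vr_vh(F_v(z))\le\sqrt2\,\EE\sup_z\sum_{v,j}r_{vj}F_{vj}(z)$. Together with symmetrization it
gives, for any set $\mathcal Z$ of normalized weighted labelings,
\begin{equation}\label{eq:dev}
\EE\sup_{z\in\mathcal Z}\big(\EE H(z)-H(z)\big)\le2\sqrt2\;\EE\sup_{z\in\mathcal Z}\sum_{i,j}z_{ij}\xi_{ij},
\qquad \xi_{ij}=\sum_vr_{vj}a_{vi}.
\end{equation}
For $|\theta|\le1$ we have $\EE\cosh(\theta a_{vi})\le1+C\theta^2s_v/k$, so
$\EE e^{\theta\xi_{ij}}\le e^{C\theta^2t}$. Hence $\EE|\xi_{ij}|\lesssim\sqrt t$ and
$\EE\max|\xi_{ij}|\lesssim\sqrt{t\log k}$. Therefore \eqref{eq:dev} is $O(k\sqrt{t\log k})$ for the set of all
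$z$. It is $O(k\sqrt t)$ for the set of \emph{flat} $z$, meaning those with
$\sum_iw_i\one\{w_i>W\}\le k/\sqrt{\log k}$, where $W$ is from Lemma~\ref{lem:heavy}. The expected number of
primary nodes chosen twice by some redundant node is at most $\sum_vs_v^2/k=O(t^2)$. By Markov's inequality,
some graph satisfies all these bounds up to a constant factor.

In this graph $H(z)\ge k(t-C\sqrt{t\log k})$ for all $z$. In case (b), flat $z$ satisfy
$H(z)\ge k(t-C\sqrt t)$. By Lemma~\ref{lem:heavy}, all other $z$ satisfy
\[
H(z)\ge kt\big(1+c/\sqrt{\log k}\big)-Ck\sqrt{t\log k}\ge kt .
\]
Delete the $O(t^2)$ primary nodes that were chosen twice. By Lemma~\ref{lem:weights}(b) the remaining graph
corrects $t-D$ defects, with $D=O(\sqrt{t\log t})$ in (a) and $D=O(\sqrt t)$ in (b). Finally add $qD$ redundant
nodes joined to all primary nodes, and give $D$ of them each label. The resulting design corrects $t$
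defects, with wiring complexity $\eps+O(D/t)$ and redundancy at most $\rho+O(1/s_0)$.
\end{proof}

\subsection{Proof of the upper bounds}

Take a limit profile of $(\eps_\infty(\rho),\rho)$. Suppose first that $\nu_s=0$ for all $s\ge2$. Then
$\Psi(\mu_0)\ge1$ reads $\nu_1+\beta/q\ge1$, so $\eps_\infty(\rho)\ge q-(q-1)\rho$. Since $\matr_t$ contains the
segment from $(1,1)$ to $(q,0)$, we get $\Delta_t(\rho)=0$. Otherwise, mix the point of
Proposition~\ref{prop:random}(b) with $(q,0)$, giving the latter the weight $C/(\rho\sqrt t+C)$. This restores
the redundancy to $\rho$ and proves the upper bound in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:unif}, mix the point of Proposition~\ref{prop:random}(a) with $(q,0)$, using the weight
$C_q/(\rho t+C_q)$. By \eqref{eq:crude}, this adds at most $C_qq\sqrt{q\rho}/(\rho t+C_q)\lesssim t^{-1/2}$ to the
wiring complexity, uniformly in $\rho$. \qed

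\subsection{Proof of the lower bound in Theorem~\ref{thm:unif}}

Let $k'$ primary nodes of a design have degree less than $qt$, and let $E'$ edges meet them. A labeling of
the redundant nodes serves each of them in at most $q-1$ labels. As in the covering bound
of~\cite[Thm.~10]{TWPW}, we get $q^{k'}\le q^m(q-1)^{k'}$, so $k'\lesssim m$. Applying \eqref{eq:crude} to these
nodes gives
\[
qtk-E\le qtk'-E'\le q\sqrt{mE'}\lesssim m\sqrt t .
\]
Thus $q-\eps_t(\rho)\lesssim\rho\sqrt t$.

Next take any test, and let label $1$ maximize $u_\mu$. Let $\zeta_i$ be the first coordinate of $z_i$ minus
the second. Then $\EE|\zeta_i|\ge1/q$ and $g_\mu(s)\ge s/q+\EE|\sum\zeta_i|/q$. Khintchine's inequality and
symmetrization give
\[
\sqrt{s/2}\;\EE|\zeta_1|\le\EE\Big|\sum r_i\zeta_i\Big|
\le2\,\EE\Big|\sum(\zeta_i-\EE\zeta_i)\Big|+\sqrt s\,|\EE\zeta_1|\le5\,\EE\Big|\sum\zeta_i\Big| .
\]
So $g_\mu(s)\ge s/q+c\sqrt s$, with $c$ depending only on $q$. The profile with mass $(s/q+c\sqrt s)^{-1}$ at
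$s=\lceil q/\rho\rceil$ is therefore feasible, and $q-\eps_\infty(\rho)\gtrsim\sqrt\rho$ for $\rho\le1$. Take
$\rho=\eta/t$ with $\eta$ a small constant. \qed

\section{Converse for the binary alphabet}\label{sec:converse}

Throughout this section $q=2$. The bound $\matr_t\subseteq\matr_\infty$ comes from labeling the primary nodes
independently. We show that correlated labels do better by order $k\sqrt t$ on every nearly optimal design.

\subsection{An inequality for nonnegative polynomials}

Write a multilinear polynomial as $f(\sigma)=\sum_S\hat f(S)\prod_{i\in S}\sigma_i$.

\begin{proposition}\label{prop:poly}
Let $j\ge4$, $t\ge1$, $0<\eta\le1$ and $\lambda=\eta\sqrt t$. Let $f$ be multilinear and nonnegative on
$[-1,1]^n$, with $\hat f(\emptyset)\le n\lambda$ and
\begin{equation}\label{eq:pair}
\sum_{S\ni i,i'}|S|\,|\hat f(S)|\le\lambda\qquad\text{for all }i\ne i'.
\end{equation}
Then there is $U\subseteq[n]$ with $n-|U|\le C_j\sqrt\eta\,n$ and
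$\sum_{S\subseteq U,\,|S|=j}\hat f(S)^2\le C_j\sqrt\eta\,nt$, where $C_j$ depends only on $j$.
\end{proposition}

The proof is in Appendix~\ref{app:poly}. To apply it, we must show that a nearly optimal design produces a
polynomial with substantial coefficients of some order $j\ge4$.

\subsection{Auxiliary results about binary tests}

By pooling, it suffices to consider tests with one weight per label. Represent the label by the sign of the
weight. The test $\mu=(y,\alpha)\in(0,1)^2$ has signed weight $(Z-\alpha)/\phi_1$, where
$Z\sim\mathrm{Bern}(y)$ and
\[
\phi_s=\phi_s(y)=\EE|L-\alpha s|,\qquad L\sim\mathrm{Bino}(s,y).
\]
Put $\psi_\mu(s)=\phi_s/\phi_1$ and $d_\mu=|y-\alpha|/\phi_1=\lim\psi_\mu(s)/s$. Then
$g_\mu(s)=(s+\psi_\mu(s))/2$. We call $\mu$ \emph{balanced} if $y=\alpha$. The remaining tests put all their
weight on one label. We identify them with a single \emph{trivial} test, which has $\psi(s)=s$ and $d=1$.

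We have $\phi_1\ge\max(y_*,\alpha_*)$. Among $s$ samples, both signs occur with probability at most $sy_*$, and
they cancel by at most $2s\alpha_*$. Hence $0\le s-\psi_\mu(s)\le2s^2\min(y_*,\alpha_*)$. So each $\psi_\mu(s)$ is
continuous on the one-point compactification $\Omega$ of $(0,1)^2$, with the trivial test as the added point.
A profile of wiring $\eps$ is feasible exactly when
\[
\Lambda(\mu):=\sum_s\nu_s\psi_\mu(s)+\beta d_\mu-(2-\eps)\ge0\qquad\text{on }\Omega .
\]
The test $\mu_0=(\frac12,\frac12)$ has $d=0$, $\psi(1)=\psi(2)=1$, $\psi(3)=\psi(4)=\frac32$ and
$\psi(s)\le\sqrt s\le(s+1)/2$. In particular $\eps_\infty(\rho)\ge(4-\rho)/3>1$ for $\rho<1$.

Write $\alpha s=\ell+r$ with $\ell$ an integer and $0\le r<1$, and put $b_{n,\ell}(y)=\binom n\ell y^\ell(1-y)^{n-\ell}$.
Taking second differences gives, for $s\ge2$,
\begin{equation}\label{eq:second}
\phi_s''(y)=2s(s-1)\big[(1-r)\,b_{s-2,\ell-1}(y)+r\,b_{s-2,\ell}(y)\big]>0 .
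\end{equation}
The following elementary lemma is proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
(a) Let $0<\rho<1$. A feasible profile of wiring $\eps_\infty(\rho)$ and redundancy at most $\rho$ has
$\nu_s>0$ for some $s\ge4$.

(b) If $\alpha\in\{\frac13,\frac23\}$, then $\psi_\mu(2)>1$, $\psi_\mu(4)>\frac32$ and
$2\psi_\mu(3)<\psi_\mu(2)+\psi_\mu(4)$.
\end{lemma}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Fix $0<\rho<1$ and put $\eps=\eps_\infty(\rho)$. Since $\Delta_t\ge\Delta_{nt}$, it suffices to prove
$\liminf\sqrt t\,\Delta_t(\rho)>0$. Suppose this fails. Then, along a sequence $t\to\infty$, there are designs with
\[
E/(kt)\le\eps+o(t^{-1/2}),\qquad m/(kt)\le\rho+o(t^{-1/2}).
\]
We may assume that all primary degrees are at most $2t$. Indeed, take many disjoint copies, and reconnect
every primary node of larger degree to $2t$ new common redundant nodes only. We also delete isolated
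redundant nodes.

\textbf{Step 1: duality.}
Take a supporting line $(A+1)\eps'+B\rho'\ge2$ of $\matr_\infty$, with equality at $(\eps,\rho)$. Here $B>0$,
because $\eps>1$ and $(1,1)\in\matr_\infty$. Let $S$ have a finitely supported distribution $P$. The profile
$\nu=2P/(\EE S+\min_\mu\EE\psi_\mu(S))$, $\beta=0$, is feasible, so $\min_\mu\EE\psi_\mu(S)\le A\,\EE S+B$. By the
minimax theorem and compactness of $\Omega$, there is a probability measure $\pi$ on $\Omega$ with
\[
\gamma(s):=As+B-\int\psi_\mu(s)\,d\pi\ge0\qquad\text{for all }s\ge1 .
\]
In particular $A\ge0$. The map $(y,\alpha)\mapsto(1-y,1-\alpha)$ preserves $\psi_\mu$, so we may assume $y\le\alpha$ on
the support of $\pi$.

For $Z\in\{0,1\}^k$ put $L_v=\sum_{i\in N(v)}Z_i$. Lemma~\ref{lem:weights}(a), with signed weights $Z_i-\alpha$, says
\begin{equation}\label{eq:slack}
\mathcal G(Z):=\sum_v|L_v-\alpha s_v|-\sum_i(2t-\deg i)\,|Z_i-\alpha|\ge0 .
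\end{equation}
For independent $Z_i\sim\mathrm{Bern}(y)$ its mean is $\phi_1G_\mu$, where $G_\mu=\sum_v\psi_\mu(s_v)-2kt+E\ge0$.
Moreover
\begin{equation}\label{eq:budget}
\int G_\mu\,d\pi+\sum_v\gamma(s_v)=(A+1)E+Bm-2kt=o(k\sqrt t).
\end{equation}
The left side is nonnegative, so the parameters of the designs converge to $(\eps,\rho)$. Pass to a subsequence
that has a limit profile $(\nu,\beta)$, and along which $G_\mu=o(k\sqrt t)$ for $\pi$-almost every $\mu$. Then
$\gamma(s)=0$ whenever $\nu_s>0$. Also $\Lambda(\mu)=\lim G_\mu/(kt)$ vanishes $\pi$-almost everywhere.

The function $\Lambda$ is continuous on $(0,1)^2$. Near the trivial test it is bounded away from zero, since
$\sum s\nu_s>\sum\nu_s\psi_{\mu_0}(s)\ge2-\eps$ by Lemma~\ref{lem:small}(a). So the support of $\pi$ is a compact
subset of $(0,1)^2$ on which $\Lambda=0$.

\textbf{Step 2: the relevant degrees.}
Letting $s\to\infty$ in $\gamma(s)\ge0$ gives $\int d_\mu\,d\pi\le A$. We define a set $\matk$ of degrees in two cases.

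\emph{Case I: $\int d_\mu\,d\pi<A$.} There is $s_0$ with $\gamma(s)\gtrsim s$ for $s>s_0$. Put $\matk=[s_0]$.

\emph{Case II: $\int d_\mu\,d\pi=A$.} Put $\matk=\{s:\gamma(s)<B/2\}$. Now
\[
B-\gamma(s)=\int\frac{2\,\EE(L-\alpha s)_+}{\phi_1}\,d\pi .
\]
The integrand tends to infinity with $s$ at a balanced test, so balanced tests have $\pi$-measure zero. If the
support of $\pi$ contains no balanced test, then the integrand tends to zero uniformly and $\matk$ is finite.

In both cases $\nu$ is supported on $\matk$. If $\matk$ is infinite, then we are in Case II and the support of
$\pi$ contains a balanced test.

\textbf{Step 3: choice of a test.}
Put $\Gamma=\sum_s\nu_s\phi_s$, a function of $y$ that depends on $\alpha$. We claim that, for a set of tests of
positive $\pi$-measure, $\Gamma^{(j)}(y)\ne0$ for some $j\ge4$.

Suppose first that $\nu$ has finite support, with largest element $s$. By Lemma~\ref{lem:small}(a), $s\ge4$. By
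\eqref{eq:second}, $\phi_s$ has degree $s$ unless $(1-r)\ell=r(s-1-\ell)$, that is, unless $\alpha=\ell/(s-1)$ with
$1\le\ell\le s-2$. In that case $\phi_s''$ and $\phi_{s-1}''$ are both positive multiples of
$y^{\ell-1}(1-y)^{s-2-\ell}$, so $\Gamma$ has degree $s-1$. The claim can therefore fail only if $s=4$ and
$\alpha\in\{\frac13,\frac23\}$ almost everywhere. But then Lemma~\ref{lem:small}(b) gives
$2\gamma(3)>\gamma(2)+\gamma(4)\ge0$, so $\nu_3=0$. The same lemma then gives $\Lambda(\mu)>\Lambda(\mu_0)\ge0$ almost
everywhere, a contradiction.

Now suppose that $\nu$ has infinite support, so that $y<\alpha$ almost everywhere. Up to an affine function,
$\Gamma$ equals $2J_\alpha$, where $J_\alpha(y)=\sum\nu_s\EE(L-\alpha s)_+$. By the Chernoff bound this series converges
uniformly in a complex neighborhood of each point of $[0,\alpha)$, so it is analytic there. Call $\alpha$
\emph{exceptional} if $J_\alpha$ is a polynomial of degree at most $3$ on $[0,\alpha)$.

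The exceptional values have no accumulation point in $(0,1)$. Otherwise we could choose exceptional
$\alpha_1<\alpha_2<\alpha_3$ such that $(\alpha_1,\alpha_3)$ contains no fraction $\ell/s$ with $\ell\le3$. The second divided
difference of $J_\alpha$ at these three values is
\[
\sum_{\ell/s\in(\alpha_1,\alpha_3)}c_{\ell,s}\,\nu_s\,b_{s,\ell}(y),\qquad 0<c_{\ell,s}\lesssim s .
\]
It is positive on $(0,\alpha_1)$, because $\nu$ has infinite support, and it is $O(y^4)$ as $y\to0$. So it is not a
polynomial of degree at most $3$, a contradiction.

For fixed $\alpha$, the function $\phi_1\Lambda=\Gamma+\beta|y-\alpha|-(2-\eps)\phi_1$ is nonnegative and strictly convex in
$y$. It thus has at most one zero. If the claim failed, $\pi$ would therefore be supported on finitely many
unbalanced tests. Then $\matk$ would be finite, which is impossible. This proves the claim.

From now on fix $\mu=(y,\alpha)$ and $j\ge4$ with $\Gamma^{(j)}(y)\ne0$ and $G_\mu=o(k\sqrt t)$, and with $y<\alpha$ in
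Case II.

\textbf{Step 4: the polynomial.}
Fix $0<\theta\le y_*$, with $y+\theta<\alpha$ in Case II. For $\sigma\in[-1,1]^k$ take independent
$Z_i\sim\mathrm{Bern}(y+\theta\sigma_i)$. Then $\EE\mathcal G(Z)$ is multilinear in $\sigma$ and nonnegative. Replace the
term of each $v$ with $s_v\notin\matk$ by an upper bound. In Case I use $s_v$. In Case II use
$\EE(\alpha s_v-L_v)+C$, where $C=2\sup_s\EE(\mathrm{Bino}(s,y+\theta)-\alpha s)_+<\infty$. Each replacement raises the value at
$\sigma=0$ by $O(\gamma(s_v))$. By \eqref{eq:budget}, the resulting polynomial $f$ satisfies
\[
f\ge0,\qquad \hat f(\emptyset)=o(k\sqrt t).
\]
Its coefficients of order at least $2$ come only from nodes $v$ with $s_v\in\matk$. A node of degree $s$ contributes
$\theta^n\phi_s^{(n)}(y)(s-n)!/s!$ to each $n$-subset of its neighborhood. Let $\omega(s)$ be the sum, over its subsets
$S$ with $|S|\ge2$, of $|S|$ times the absolute value of this contribution.

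In Case II the contribution to an $n$-set, $n\ge2$, is at most $2(\theta/y_*)^n\EE(L-\alpha s)_+$ in absolute value.
Choosing $\theta$ small, we get
\begin{equation}\label{eq:decay}
\omega(s)\le2s(1+\theta/y_*)^s\,\EE(L-\alpha s)_+\lesssim e^{-c_0s}\qquad\text{for some }c_0>0 .
\end{equation}
In both cases $\omega$ is bounded on $\matk$.

\textbf{Step 5: pairs with many common neighbors.}
Put $W_{ii'}=\sum\omega(s_v)$, summed over the common neighbors $v$ of $i$ and $i'$ with $s_v\in\matk$. We show that
every matching $\mathcal M$ of primary nodes satisfies
\begin{equation}\label{eq:matching}
\sum_{\{i,i'\}\in\mathcal M}W_{ii'}\lesssim\int G_{\mu'}\,d\pi(\mu')=o(k\sqrt t).
\end{equation}
Fix $0<\varsigma<1$ and a test $\mu'=(y',\alpha')$. Start with independent $\mathrm{Bern}(y')$ variables. One pair of
$\mathcal M$ at a time, change the joint law of the pair to have covariance $-\varsigma(y'_*)^2$ and the same marginals.
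The new law of a pair has density at least $1-\varsigma$ with respect to the old one.

Such a change affects only the common neighbors $v$ of the pair. It lowers $\EE|L_v-\alpha's_v|$ by
$\varsigma(y'_*)^2$ times the mean of a nonnegative second difference. That mean is at least
$(1-\varsigma)^s\phi_s''(y')/(s(s-1))$, where $s=s_v$. Since \eqref{eq:slack} still holds, integration gives
\[
\sum_{\{i,i'\}\in\mathcal M}\ \sum_{v\sim i,i'}\kappa(s_v)\le\int G_{\mu'}\,d\pi,\qquad
\kappa(s)=\varsigma(1-\varsigma)^s\int\frac{(y'_*)^2\,\phi_s''(y')}{s(s-1)\,\phi_1(y')}\,d\pi>0 .
\]
It remains to see that $\omega(s)\lesssim\kappa(s)$ for $s\in\matk$, $s\ge2$. This is clear if $\matk$ is finite.
Otherwise the support of $\pi$ contains a balanced test. On a small neighborhood of it, which has positive measure,
\eqref{eq:second} and Stirling's formula give $\phi_s''/(s(s-1))\ge e^{-c_0s/2}$ for large $s$. Choose
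$1-\varsigma=e^{-c_0/2}$ and use \eqref{eq:decay}. This proves \eqref{eq:matching}.

\textbf{Step 6: conclusion.}
Fix $0<\eta\le1$ and put $\lambda=\eta\sqrt t$. By \eqref{eq:matching}, a maximal matching among the pairs with
$W_{ii'}>\lambda$ covers $o(k)$ nodes. Set their variables to zero. For large $t$, Proposition~\ref{prop:poly} then
applies. It gives a set $U$ of unmatched nodes with
\begin{equation}\label{eq:upper}
k-|U|\lesssim\sqrt\eta\,k,\qquad \sum_{S\subseteq U,\,|S|=j}\hat f(S)^2\lesssim\sqrt\eta\,kt ,
\end{equation}
where the constants do not depend on $\eta$.

On the other hand, the coefficients of the original $f$ satisfy, by dominated convergence,
\[
\frac1{kt}\sum_{|S|=j}\hat f(S)=\frac{\theta^j}{j!\,kt}\sum_{v:\,s_v\in\matk}\phi^{(j)}_{s_v}(y)
\longrightarrow\frac{\theta^j\,\Gamma^{(j)}(y)}{j!}\ne0 .
\]
Let $4c_1$ be the absolute value of the limit. Choose $s_1$ so that nodes of degree above $s_1$ contribute at most
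$c_1kt$ to $\sum_{|S|=j}|\hat f(S)|$. This is trivial in Case I and follows from \eqref{eq:decay} in Case II. Primary
degrees are at most $2t$ and $\omega$ is bounded on $\matk$, so sets not contained in $U$ contribute
$O(\sqrt\eta\,kt)$.

Let $\mathcal S$ be the family of $j$-subsets of $U$ that lie in some $N(v)$ with $s_v\le s_1$. For small $\eta$ and
large $t$ we get $\sum_{S\in\mathcal S}|\hat f(S)|\ge c_1kt$, while $|\mathcal S|\le\binom{s_1}{j}m\lesssim kt$. By
Cauchy--Schwarz, $\sum_{S\in\mathcal S}\hat f(S)^2\gtrsim kt$, with a constant independent of $\eta$. For small $\eta$
this contradicts \eqref{eq:upper}. \qed

\section{Discussion}\label{sec:disc}

\subsection{Implications for practical designs}

For binary labels and fixed $0<\rho<1$, coming within $\delta$ of the limiting wiring complexity requires $t$ of order
$\delta^{-2}$, and this many defects suffice. In particular, no finite $t$ attains any point of the boundary of
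$\matr_\infty$ in this range. Sparse random graphs with $t^4$ primary nodes already have the best possible order of
approach. No algebraic or symmetric construction can improve it.

\subsection{Open problems}

\begin{itemize}
\item For $q\ge3$ we have not proved the lower bound of Theorem~\ref{thm:main} at a fixed $\rho$.
Proposition~\ref{prop:poly} does not involve the alphabet, but Lemma~\ref{lem:small} and Step 3 do.
\item The constants in Theorem~\ref{thm:main} come from compactness arguments and are not explicit. Does
$\sqrt t\,\Delta_t(\rho)$ converge?
\item Can the logarithm in Theorem~\ref{thm:unif} be removed?
\item The exact regions $\matr_t$ for $q=2$ and $t\ge3$, asked for in~\cite{TWPW}, remain unknown.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:heavy}}\label{app:heavy}

Fix $s^*\ge2$ with $\nu_{s^*}>0$. If the lemma fails, there are tests $\mu=\mu_n$ with
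$\Psi(\mu)<1+\EE[w\one\{w>n\}]/n$. Pool the weights given the label and the event $\{w>n\}$, which leaves at most $2q$
atoms. Along a subsequence, each atom is either \emph{light}, with weight at most a constant $V$, or \emph{heavy}, with
weight tending to infinity. Let $\delta=\EE[w\one\{\text{heavy}\}]>0$. Then $\Psi(\mu)\le1+o(\delta)$, and the heavy atoms
have total probability $p=o(\delta)$.

Define $g^\circ$ and $u^\circ$ like $g_\mu$ and $u_\mu$, with the heavy weights replaced by zero. For fixed $s$, the
samples with no heavy atom and those with exactly one give
\begin{equation}\label{eq:split}
g_\mu(s)\ge g^\circ(s)+s\delta-o(\delta).
\end{equation}
Put $X(s)=g^\circ(s)-s\|u^\circ\|_\infty\ge0$.

Suppose the second largest coordinate of $u^\circ$ tends to zero along a subsequence. Then $g_\mu(s)\to s$ for all $s$ by
\eqref{eq:split}, and
\[
\liminf\Psi(\mu)\ge\sum s\nu_s+\beta/q>\Psi(\mu_0)\ge1,
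\]
a contradiction. So that coordinate is at least some $c_1>0$. The event that all $s^*$ samples are light and carry the
corresponding label then shows $X(s^*)\ge c_2:=c_1(c_1/V)^{s^*-1}$.

Choose $s_1\ge s^*$ with $\sum_{s>s_1}s\nu_s\le c_2\nu_{s^*}/4$, and then a large constant $K\ge\max(2,2s_1V)$. Put
$\kappa=\delta/K$ and $\vartheta=(1-\kappa)/(1-p)$, so that $1-\kappa\le\vartheta\le1$ for large $n$. Define a test $\mu'$ as
follows. Each heavy atom gets weight $K$, and its probability is raised so as to keep its contribution to $u_\mu$. Each
light atom has its probability multiplied by $\vartheta$ and its weight divided by $\vartheta$. Then $u_{\mu'}=u_\mu$.

One obtains $\mu'$ from $\mu$ by setting some light weights to zero, dividing the other light weights by $\vartheta$, and
pooling the zeroed samples with the heavy atoms. Hence $g_{\mu'}(s)\le g_\mu(s)/\vartheta\le g_\mu(s)+2\kappa s$ for all $s$.

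For $s\le s_1$, if a sample from $\mu'$ contains exactly one heavy atom, then its label attains the maximum. Separating
zero, one and several heavy atoms, and using \eqref{eq:split}, we get
\begin{align*}
g_{\mu'}(s)&\le\vartheta^{s-1}g^\circ(s)+s\delta+\kappa s(s-1)\|u^\circ\|_\infty+O(\kappa^2)\\
&\le g_\mu(s)-\kappa(s-1)X(s)+O(\kappa^2)+o(\delta),
\end{align*}
where the constant in $O(\kappa^2)$ does not depend on $K$. Thus
$\Psi(\mu')\le1-c_2\nu_{s^*}\kappa/2+O(\kappa^2)+o(\delta)$. Since $\kappa=\delta/K\le1/K$, this is less than $1$ when $K$, and
then $n$, are large. This contradicts feasibility. \qed

\section{Proof of Proposition~\ref{prop:poly}}\label{app:poly}

In this appendix all implied constants depend only on $j$.

\textbf{Step 1: normalization.}
Choose $\vartheta\in(0,1]^n$ to maximize
\[
t\sum_b\log\vartheta_b^2-\sum_{|S|=j}\hat f(S)^2\prod_{b\in S}\vartheta_b^2 .
\]
The polynomial $f(\vartheta_1\sigma_1,\dots,\vartheta_n\sigma_n)$ still satisfies the hypotheses. Call it $f$ from now on. By
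optimality,
\begin{equation}\label{eq:slice}
\sum_{S\ni b,\,|S|=j}\hat f(S)^2\le t\qquad\text{for all }b,
\end{equation}
with equality if $\vartheta_b<1$. Taking $U=\{b:\vartheta_b=1\}$, it thus suffices to prove
$\sum_{|S|=j}\hat f(S)^2\lesssim\sqrt\eta\,nt$.

Partition $[n]$ into parts $X_1,\dots,X_j$, and let $T\in\RR^{X_1}\otimes\dots\otimes\RR^{X_j}$ list the coefficients of the sets
that have one element in each part. For a random partition, $\EE\|T\|_F^2=(j!/j^j)\sum_{|S|=j}\hat f(S)^2$. So it suffices
to prove $\|T\|_F^2\lesssim\sqrt\eta\,nt$ for every partition. Note that $\|T\|_F^2\le nt$ by \eqref{eq:slice}.

\textbf{Step 2: Gaussian substitution.}
Let $g$ be a centered Gaussian vector with covariance $\Sigma$, and apply $\sin$ coordinatewise. For any multilinear $f$
satisfying \eqref{eq:pair},
\begin{equation}\label{eq:gauss}
\Big|\EE f(\sin g)-\hat f(\emptyset)-\sum_{b<c}\hat f(\{b,c\})\,e^{-(\Sigma_{bb}+\Sigma_{cc})/2}\,\Sigma_{bc}\Big|
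\le\frac\lambda2\sum_{b<c}\Sigma_{bc}^2 .
\end{equation}
This is a variant of the rounding estimate in~\cite{JP}. To prove it, take $S\neq\emptyset$ and uniform signs $r_b$, and put
\[
\Phi(\tau)=\mathrm i^{-|S|}\,\EE_r\Big[\prod_{b\in S}r_b\cdot
\exp\Big(-\tfrac12\sum_{b\in S}\Sigma_{bb}-\tau\sum_{b<c\in S}r_br_c\Sigma_{bc}\Big)\Big].
\]
Then $\Phi(1)=\EE\prod_{b\in S}\sin g_b$ and $\Phi(0)=0$. The derivative $\Phi'(0)$ vanishes unless $S=\{b,c\}$, when it equals
$e^{-(\Sigma_{bb}+\Sigma_{cc})/2}\Sigma_{bc}$. The exponent is nonpositive for $0\le\tau\le1$, so
$|\Phi''|\le\sum_{b<c\in S}\Sigma_{bc}^2$. Taylor's formula and \eqref{eq:pair} give \eqref{eq:gauss}.

Let $C$ be the symmetric matrix with entries $\hat f(\{b,c\})$ and zero diagonal. Apply \eqref{eq:gauss} to the projector
onto the negative eigenspace of $C$, with its diagonal raised to $1$. Since $f\ge0$, the negative eigenvalues of $C$ have
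absolute sum $O(n\lambda)$. As $C$ has trace zero,
\begin{equation}\label{eq:nuclear}
|\langle C,F\rangle|\lesssim n\lambda\|F\|\qquad\text{for every matrix }F .
\end{equation}

\textbf{Step 3: scales.}
Let $tQ_i$ be the Gram matrix of the slices of $T$ indexed by $X_i$. By \eqref{eq:slice}, the diagonal entries of $Q_i$ are at
most $1$. Let $P_i^r$ be its spectral projector for the interval $[2^r,2^{r+1})$ if $r\ge1$, and for $[0,2)$ if $r=0$. These
projectors split $T$ into orthogonal pieces indexed by $(r_1,\dots,r_j)$. Group the pieces according to the positions of the
two smallest indices and the value $r$ of the second smallest.

After renumbering the parts, each group is contained in a tensor $T'=(\Pi_1\otimes\dots\otimes\Pi_j)T$, where
\[
\Pi_i=\sum_{r'\ge r}P_i^{r'}\ \ (i\le j-2),\qquad\Pi_{j-1}=P_{j-1}^r,\qquad\Pi_j=\sum_{r'\le r}P_j^{r'} .
\]
Put $a=2^r$. It suffices to prove
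\begin{equation}\label{eq:goal}
\|T'\|_F^2\lesssim\sqrt\eta\,a^{-1/4}\,nt,
\end{equation}
since this is summable over $r$. Write $X=X_1\cup\dots\cup X_{j-2}$, $Y=X_{j-1}$ and $Z=X_j$. For $i\le j-1$ we have
$a\Pi_i\preceq Q_i$ or $a\Pi_i\preceq I$, so $a\Pi_i$ has diagonal entries at most $1$.

\textbf{Step 4: the random point.}
Put $\theta=\sqrt\eta\,a^{-1/4}\le1$. Take independent standard Gaussian vectors $\xi^i\in\RR^{X_i}$ for $i\le j-2$. On $X_i$ let
$x=\sqrt a\,\Pi_i\xi^i$, plus independent Gaussian noise in each coordinate to make its variance $1$. The covariance $\Sigma$ of
$x$ has $\|\Sigma\|\le2a$ and $\|\Sigma\|_F^2\le2an$. Put $\sigma=\sin x$. Define the $Z\times Y$ matrices
\[
M=\theta t^{-1/2}\,T'(\xi^1,\dots,\xi^{j-2}),\qquad N=M(I+M^{\mathsf T}M/a)^{-1}.
\]
Then $\|N\|^2\le a$, $N\Pi_{j-1}=N$, and the rows satisfy $|N_h|\le|M_h|$. We claim that
\begin{equation}\label{eq:moments}
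\EE|M_h|^2\le\theta^2,\qquad\EE|M_h|^4\lesssim\theta^4,\qquad\EE\operatorname{tr}(MM^{\mathsf T})^2\lesssim\theta^4an .
\end{equation}
The first bound holds because the Gram matrix of the $Z$-slices of $T'$ is at most $t\,\Pi_jQ_j\Pi_j\preceq tQ_j$.

For the others we use the fourth-moment case of the noncommutative Khintchine inequality~\cite{LP}. For matrices $A_l$ and
$A=\sum\xi_lA_l$, Wick's formula and Cauchy--Schwarz give
\[
\EE\operatorname{tr}(AA^{\mathsf T})^2\le2\operatorname{tr}\Big(\sum A_lA_l^{\mathsf T}\Big)^2
+2\operatorname{tr}\Big(\sum A_l^{\mathsf T}A_l\Big)^2 .
\]
Apply this to each $\xi^i$ in turn. It bounds $\EE\operatorname{tr}(MM^{\mathsf T})^2$ by a constant times
$\theta^4t^{-2}\sum_B\|B\|^2\|B\|_F^2$. Here $B$ runs over the ways of writing $T'$ as a matrix with the $Z$-index on the row side
and the $Y$-index on the column side.

If one side has only one index, then $\|B\|^2\le2at$ by the choice of $\Pi_{j-1}$ and $\Pi_j$. Otherwise, the corresponding
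matrix of $T$ has absolute row and column sums at most $\lambda$, by \eqref{eq:pair}. Projections do not increase the norm, so
$\|B\|^2\le\lambda^2\le t$. Since $\|B\|_F^2\le nt$, the third bound follows. The same argument for one row, with
$\|B\|\le\|B\|_F$, gives the second.

Put $n_h=\sqrt a\,\Pi_{j-1}e_h$ for $h\in Y$, and $n_h=-N_h$ for $h\in Z$. Their Gram matrix $K$ has $\|K\|\le2a$ and
$\EE\|K\|_F^2\lesssim an$. With a new standard Gaussian vector $\zeta\in\RR^Y$, let $g_h=\langle n_h,\zeta\rangle$. For $h\in Y$ add
independent noise to make the variance $1$. Put
\[
p_h=e^{-1/2}\ \ (h\in Y),\qquad p_h=e^{-|n_h|^2/2}\ \ (h\in Z),\qquad F_{hh'}=p_hp_{h'}K_{hh'} .
\]
By \eqref{eq:gauss} and \eqref{eq:nuclear}, $\EE f(\sigma,0)\lesssim n\lambda a$. Condition on the variables that define $x$. The
polynomial $f(\sigma,\cdot)$ satisfies \eqref{eq:pair}, so we may apply \eqref{eq:gauss} to it. With
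$\sigma_I=\prod_{b\in I}\sigma_b$, this gives
\begin{equation}\label{eq:expand}
0\le\EE f(\sigma,\sin g)\le O(n\lambda a)+\sum_{h<h'\in Y\cup Z}\ \sum_{I\subseteq X}\hat f(I\cup\{h,h'\})\,\EE[\sigma_IF_{hh'}].
\end{equation}
The terms with $I=\emptyset$ total $O(n\lambda a)$, by \eqref{eq:nuclear} and $\|F\|\le2a$.

\textbf{Step 5: sets $I$ with two elements in one part.}
We show that these terms also total $O(n\lambda a)$. Each $x_b$ is the inner product of the underlying standard Gaussian vector
with a unit vector. Let $\partial_b$ be the derivative along that unit vector, so that $\partial_bx_c=\Sigma_{bc}$. Since $M$ is
linear in each $\xi^i$, we have $\partial_b\partial_cM=0$ for $b,c$ in the same part. We also have
\[
\sum_{b\in X}\EE\|\partial_bM\|_F^2\lesssim a\,\EE\|M\|_F^2\le an .
\]
Let $\widetilde M$ be the symmetric matrix on $\RR^Z\oplus\RR^Y$ with off-diagonal blocks $M$ and $M^{\mathsf T}$. Put
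$\widetilde M_b=\partial_b\widetilde M$ and $R=(a^{-1/2}\widetilde M+\mathrm iI)^{-1}$, so that $\|R\|\le1$. For $b,c$ in the same part,
the matrices $N$, $\partial_bN$ and $\partial_b\partial_cN$ are the $Z\times Y$ blocks of
\[
\sqrt a\,\Re R,\qquad-\Re(R\widetilde M_bR),\qquad
a^{-1/2}\Re\big(R\widetilde M_bR\widetilde M_cR+R\widetilde M_cR\widetilde M_bR\big).
\]
Put $\varrho_{bh}=|e_h^{\mathsf T}R\widetilde M_b|+a^{-1/2}|\widetilde M_bRn_h|$. Since $\|K\|\le2a$, we have
$\sum_h\varrho_{bh}^2\lesssim\|\partial_bM\|_F^2$. Hence $\sum_{b,h}\EE\varrho_{bh}^2\lesssim an$. Moreover, for all $h,h'$, possibly equal,
\[
|\partial_bn_h|\le\varrho_{bh},\qquad
|\langle\partial_b\partial_cn_h,n_{h'}\rangle|\le\varrho_{bh}\varrho_{ch'}+\varrho_{ch}\varrho_{bh'} .
\]
Fix $h,h'$ and write $\varrho_b=\varrho_{bh}+\varrho_{bh'}$. Each product $p_h|n_h|^l$ with $l$ fixed is bounded. The product rule
therefore gives $|\partial_bF_{hh'}|\lesssim\varrho_b$ and $|\partial_c\partial_bF_{hh'}|\lesssim\varrho_b\varrho_c$.

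Stein's equation $u\chi(u)-\chi'(u)=\sin u$ has a solution with $\chi$ and $\chi'$ bounded~\cite[Lemma~2.4]{CGS}. Gaussian
integration by parts gives $\EE[\sigma_b\Xi]=\EE[\chi(x_b)\,\partial_b\Xi]$ for smooth $\Xi$ of polynomial growth. Let $b,c\in I$ lie in
the same part. Apply this identity at $b$, and then at $c$ in the term where $\partial_b$ falls on $F_{hh'}$. The result is
\[
|\EE[\sigma_IF_{hh'}]|\lesssim\sum_{b'\in I\setminus b}|\Sigma_{bb'}|\,\EE|K_{hh'}|
+\sum_{b'\in I\setminus c}|\Sigma_{cb'}|\,\EE\varrho_b+\EE\varrho_b\varrho_c .
\]
By the arithmetic--geometric mean inequality, this is at most a constant times $|I|$ times a sum of terms $\Sigma_{b'b''}^2$,
$\EE K_{hh'}^2$ and $\EE\varrho_{b'h''}^2$. Each such term is indexed by a pair of distinct elements of $I\cup\{h,h'\}$. By
\eqref{eq:pair}, the total contribution to \eqref{eq:expand} is at most a constant times
\[
\lambda\Big(\|\Sigma\|_F^2+\EE\|K\|_F^2+\sum_{b,h}\EE\varrho_{bh}^2\Big)\lesssim n\lambda a .
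\]

\textbf{Step 6: the main term.}
The remaining sets $I$ are nonempty and have at most one element in each part. Reversing the signs of $\xi^i$ and of the noise on
$X_i$ reverses $\sigma$ on $X_i$ and reverses $N$. So $\EE[\sigma_IF_{hh'}]=0$ unless one of $h,h'$ is in $Y$, the other is in $Z$,
and $I$ meets each of $X_1,\dots,X_{j-2}$.

Let $T(\sigma)$ be the $Z\times Y$ matrix obtained by contracting $T$ with $\sigma$, and let $D=\operatorname{diag}(p_h)_{h\in Z}$. The
surviving terms sum to $-\sqrt{a/e}\;\EE\langle T(\sigma),DN\rangle$. Hence \eqref{eq:expand} gives
\begin{equation}\label{eq:main}
\sqrt a\;\EE\langle T(\sigma),DN\rangle\lesssim n\lambda a .
\end{equation}
For $b\in X_i$ we have $\EE[\sigma_b\xi^i]=\sqrt{a/e}\,\Pi_ie_b$. Therefore
\[
\EE\langle T(\sigma),M\rangle=\theta t^{-1/2}(a/e)^{(j-2)/2}\,\|T'\|_F^2 .
\]
By the Gaussian Poincar\'e inequality, the covariance of $\sigma$ has norm at most $2a$. The parts are independent and centered, so
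$\EE\|T(\sigma)\|_F^2\lesssim a^{j-2}nt$.

Comparing singular values gives $\|N-M\|_F^2\le\operatorname{tr}(MM^{\mathsf T})^2/a$. Also
$\|(I-D)N\|_F^2\le\sum_h|M_h|^4$. So \eqref{eq:moments} yields $\EE\|DN-M\|_F^2\lesssim\theta^4n$. By \eqref{eq:main} and
Cauchy--Schwarz,
\[
\theta t^{-1/2}a^{(j-1)/2}\,\|T'\|_F^2\lesssim n\lambda a+\theta^2a^{(j-1)/2}\,n\sqrt t .
\]
Since $j\ge4$, this gives $\|T'\|_F^2\lesssim nt\big(\eta/(\theta\sqrt a)+\theta\big)=2\sqrt\eta\,a^{-1/4}nt$, which is
\eqref{eq:goal}. \qed

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

By symmetry and scaling, a nontrivial binary test has signed weight proportional to $1$ with probability $1-y$ and to $-r$ with
probability $y$, where $r\ge1$. Let $a_s$ be the mean absolute value of a sum of $s$ such variables. Then $\psi(s)=a_s/a_1$ and
$a_1=1+(r-1)y$. Each $a_s$ is convex in $y$. Direct expansion gives
\[
\begin{array}{c|lll}
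&a_2&a_3&a_4\\\hline
r=2&2-2y+4y^2&3-9y+18y^2-6y^3&4-12y+24y^2-8y^3\\
r=3&2+4y^2&3-6y+18y^2-6y^3&4-16y+48y^2-32y^3+8y^4
\end{array}
\]

(b) Here $r=2$. We have $a_2-a_1=1-3y+4y^2>0$ and $a_2+a_4-2a_3=4y(1-y)^2>0$. The convex function $a_4-\frac32a_1$ has value
$\frac{10}{27}$ and slope $-\frac16$ at $y=\frac13$, so it is positive on $[0,1]$.

(a) We first show that $3\psi(3)+2\psi(4)>7.4$ on $\Omega$. This is clear for the trivial test. For fixed $y$, the function
$P=3a_3+2a_4-7.4a_1$ is affine in $r$ on each of $[1,2]$, $[2,3]$ and $[3,\infty)$. Its slope on the last interval is $9.6y>0$. So it
suffices to check $r=1,2,3$.
\begin{itemize}
\item For $r=1$, convexity and symmetry give $a_3,a_4\ge\frac32$, so $P\ge0.1$.
\item For $r=2$, $P=9.6-58.4y+102y^2-34y^3$. At $y=0.35$ it has value $0.19725$ and slope $0.505$.
\item For $r=3$, $P=9.6-64.8y+150y^2-82y^3+16y^4$. At $y=0.27$ it has value above $1.5$ and slope between $-0.5$ and $0$.
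\end{itemize}
In the last two cases the tangent line is positive on $[0,1]$, and hence so is the convex function $P$.

By compactness of $\Omega$, the profile $\nu_3=3c$, $\nu_4=2c$ is therefore feasible for some $c<5/61$. It gives the point
$(\eps,\rho)=(17c,5c)\in\matr_\infty$, which has $3\eps+2\rho<5$ and $\rho<\frac12$. Mixing with $(1,1)$ gives
$\eps_\infty(\frac12)<\frac43$. Since $\eps_\infty$ is convex, with $\eps_\infty(0)\le2$ and $\eps_\infty(1)\le1$, we get
\begin{equation}\label{eq:broken}
\eps_\infty(\rho)<\max\Big\{2-\frac{4\rho}3,\ \frac{5-2\rho}3\Big\}\qquad\text{for }0<\rho<1 .
\end{equation}

Now let a feasible profile have wiring $\eps$ and redundancy at most $\rho$, with $\nu$ supported on $\{1,2,3\}$. The balanced test
$y=\alpha=\frac13$ has $\psi(1)=1$ and $\psi(2)=\psi(3)=\frac43$. Hence $2-\eps\le\frac43\rho$. Average this test and $\mu_0$ with weights
$\frac35$ and $\frac25$. The averaged $\psi(s)$ equals $(4+s)/5$ for $s\le3$, so $2-\eps\le(4\rho+\eps)/5$. Thus $\eps$ is at least the
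right side of \eqref{eq:broken}, and $\eps>\eps_\infty(\rho)$. \qed

\end{document}
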